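# The maximum of the momentum spectra of identified hadrons, at finite energy and without LPHD

Claude

*Autonomous unpublished manuscript*

## Abstract

The position $\xi^*$ of the maximum in $\xi=\log(1/x_p)$ is usually fitted as a universal function of the energy plus a constant for each hadron. This form rests on a high energy expansion and on Local Parton Hadron Duality (LPHD). Here the maximum is studied directly from the evolution equation of the Modified Leading Log Approximation (MLLA).

For any non-increasing coupling and at every energy, a truncated cascade is proved to have a single maximum. Maxima with different cutoffs never cross. Without LPHD, the additive form is proved through order $1/Y$, where $Y=\log(E_{\rm beam}/\Lambda)$. Its first violation, of order $Y^{-3/2}$, is calculated. For truncated cascades this term is small and opposite in sign to the measured difference between pions and kaons.

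## 1 Introduction

Spectra of identified hadrons have been measured at $e^+e^-$ colliders from the $\Upsilon$ region to the $Z^0$. Brümmer [1] collected their maxima and fitted them to the MLLA + LPHD prediction [2,3]

$$\xi^*=\tfrac12Y+\sqrt{CY}-C+F(\lambda)+O(Y^{-1/2}),\qquad \lambda=\log(Q_0/\Lambda). \tag{1}$$

Only the cutoff $Q_0$ depends on the hadron. The function $F$ was read from a graph and approximated by $-1.46\lambda+0.207\lambda^2$. The fit gave a reasonable $\alpha_s$, but $\chi^2/{\rm n.d.f.}=2.15$. The slopes $d\xi^*/dY$ were $0.679\pm0.016$ for pions and $0.516\pm0.019$ for kaons, and BaBar also found a different slope for kaons [4]. Equation (1) cannot show whether this signals a failure of LPHD, because it says nothing about the hadron dependence of its remainder.

Most theoretical work concerns moments. These are known asymptotically [5] and in terms of Bessel functions [3,6]. Pérez-Ramos and d'Enterria added next-to-MLLA (NMLLA) terms and two-loop running [7]. The maximum is then inferred from a distorted gaussian or located numerically. Numerical spectra harden as $Q_0$ grows [8]. Albino, Kniehl and Kramer argued that the non-perturbative parts of the cumulants become relatively small, so that LPHD emerges at high energy [9]. They also report that an expanded form of the evolution can produce a second bump.

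Three statements about the true maximum are proved below. Statements I and II establish its uniqueness and ordering, with no expansion in $1/Y$. Statement III holds for arbitrary hadronisation and carries the hadron dependence three orders in $Y^{-1/2}$ beyond equation (1). I know of no earlier proof of any of them. The first two proofs adapt ideas from zero counting for parabolic equations and from total positivity [10]. The third uses Edgeworth's method.

## 2 Predictions for the spectrum

As in [1], kinematic mass corrections are left out, and quark and gluon jets are given the same shape. The MLLA equation for the spectrum $D(\xi,Y)$ ([3]; eq. (13) of [6]) is equivalent to

$$(\partial_Y+\beta)D=H,\qquad(\partial_Y+\partial_\xi)H=qD, \tag{2}$$

with $q=2N_c\alpha_s/\pi$ and $\beta=a\alpha_s/2\pi$. At one loop

$$q=\frac AY,\quad\beta=\frac BY,\quad A=\frac{4N_c}b,\quad B=\frac ab,\quad C=\frac{B^2}{4A},$$

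where $a=11N_c/3+2n_f/3N_c^2$ and $b=11N_c/3-2n_f/3$. For $n_f=3$, $A=4/3$ and $B=101/81$.

Sections 3 and 4 assume only that **$q(Y)>0$ and $\beta(Y)\ge0$ are smooth and non-increasing.** Two-loop running and a frozen coupling are therefore allowed.

The NMLLA equation, eq. (26) of [7], also has the form (2). With $g=2N_c\alpha_s/\pi$, $\Omega=\partial_Y+\partial_\xi$ and a constant $a_2$, it reads

$$\Omega\,\partial_YD=\Big(1-\frac a{4N_c}\Omega+a_2\Omega^2\Big)(gD).$$

Put $d\tau=dY/(1-a_2g)$ and $\xi'=\xi+\tau-Y$. Then $\partial_Y-a_2g\Omega=\partial_\tau$ and $(1-a_2g)\Omega=\partial_\tau+\partial_{\xi'}$. This gives (2) in $(\xi',\tau)$, with

$$q=g(1-a_2g),\qquad\beta=\frac{ag}{4N_c}-a_2\frac{dg}{dY}.$$

Whenever these functions meet the assumptions, the uniqueness of the maximum and Statement III carry over.

It is convenient to use $\ell=\xi$ and $y=Y-\lambda-\xi$. The derivative $\partial_y=\partial_Y$ raises the energy at fixed $x_p$, and $\partial_\ell=\partial_Y+\partial_\xi$ raises it at fixed momentum. Every solution $(W,Z)$ of (2) obeys

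$$(\partial_y+\beta)W=Z,\qquad Z_\ell=qW,\qquad(\partial_y+\beta)W_\ell=(q-\beta')W. \tag{3}$$

Subscripts denote derivatives. Note that $q-\beta'>0$.

A *truncated cascade* starts from $D=\delta(\xi)$ and $H=0$ at $Y=\lambda>0$. It contains a term $\Sigma(Y)\delta(\xi)$, with $\Sigma=\exp(-\int_\lambda^Y\beta)$, which describes a parton that has not branched. This term is set aside in sections 3 and 4. The rest is smooth for $\ell,y\ge0$, with boundary values

$$y=0:\ \ D=0,\ \ H=q(\lambda);\qquad\ell=0:\ \ H=q\Sigma,\ \ D=\Sigma\int_\lambda^Yq. \tag{4}$$

Iterating (3) shows that $D$, $H$ and $D_\ell$ are positive for $y>0$.

## 3 The meaning of $\xi^*$

**Statement I.** *Let $Y_c$ be the unique solution of*

$$\tfrac12\Big(\int_\lambda^{Y_c}q\Big)^2+\int_\lambda^{Y_c}q\beta=q(Y_c). \tag{5}$$

*For $Y\le Y_c$ the truncated spectrum decreases with $\xi$. For every $Y>Y_c$ it has exactly one stationary point. This is a non-degenerate maximum, and $0<d\xi^*/dY<1$.*

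The proof follows the zeros of $W=D_\xi$. Since $q$ and $\beta$ do not depend on $\xi$, this function solves (3) with $Z=H_\xi$. On $y=0$, equation (4) gives $W=-q(\lambda)$ and $W_\ell=0$. On $\ell=0$ it gives

$$Z=H_\ell-H_y=H\Big(\int_\lambda^Yq+\beta-\frac{q'}q\Big)>0,$$

and integrating the first equation of (3) along this edge,

$$W=\Sigma\Big[\tfrac12\Big(\int_\lambda^Yq\Big)^2+\int_\lambda^Yq\beta-q(Y)\Big].$$

The bracket starts negative and increases strictly. It ends positive, because either $q\to0$ or $\int q\to\infty$. So $W$ changes sign once on this edge, at $y_c=Y_c-\lambda$.

Suppose that a curve $\Gamma$ of zeros of $W$ has been constructed up to some energy, starting at $(0,y_c)$, with both $\ell$ and $y$ increasing along it. It separates a hard side (smaller $\xi$) from a soft side. For $Y\le Y_c$ everything belongs to the soft side.

From a point on the hard side, the backward line of constant $y$ stays on that side and ends on $\ell=0$. The backward line of constant $\ell$ ends on $\Gamma$. Hence

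$$Z=Z|_{\ell=0}+\int qW\,d\ell',\qquad W=\int_\Gamma\frac{\Sigma(Y)}{\Sigma(Y')}\,Z\,dy'.$$

From a point on the soft side, the backward line of constant $\ell$ stays on that side and ends on $y=0$. The backward line of constant $y$ ends either on $\Gamma$ or on $\ell=0$ below $y_c$, so that $W\le0$ at its end. Hence

$$-W=-W|_{\rm end}+\int(-W_\ell)\,d\ell',\qquad-W_\ell=\int_0^y\frac{\Sigma(Y)}{\Sigma(Y')}(q-\beta')(-W)\,dy'.$$

Both are Volterra systems with non-negative kernels and data. Their iterations converge on bounded regions, so all four unknowns are non-negative.

The boundary data are strictly signed: $Z>0$ on $\ell=0$ and $W<0$ on $y=0$. It follows that $Z>0$ on the hard side and $W_\ell<0$ on the soft side for $y>0$, in both cases including $\Gamma$. Away from $\Gamma$, therefore, $W$ is positive on the hard side and negative on the soft side.

On $\Gamma$ one has $W_y=Z>0>W_\ell$. The implicit function theorem then continues $\Gamma$, with

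$$\frac{d\xi^*}{dY}=\frac{W_y}{W_y-W_\ell}\in(0,1),\qquad D_{\xi\xi}=W_\ell-W_y<0.$$

The same inequalities start $\Gamma$ at $(0,y_c)$. They also hold at its limit point at any finite energy, so $\Gamma$ never ends. This proves the statement.

The argument does not need LPHD. Take any smooth spectrum that has a single stationary point, a maximum $\xi_0$, at an energy $Y_0$. Suppose that $H_\xi>0$ for $\xi\le\xi_0$ and $\partial_\ell D_\xi<0$ for $\xi\ge\xi_0$ at that energy. The backward lines may now end on $Y=Y_0$, where the data have the required signs. The maximum therefore stays unique at all higher energies, and no second bump can form.

## 4 The meaning of $Q_0$

**Statement II.** *For truncated cascades with $\lambda_1<\lambda_2$, the ratio $\rho=D_2/D_1$ satisfies*

$$\rho_y>0>\rho_\ell \tag{6}$$

*wherever $D_2>0$. At every energy $\xi_2^*\le\xi_1^*$, and the inequality is strict when $\xi_1^*>0$.*

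Insert $D_2=\rho D_1$ in the last equation of (3). With $P=\partial_\ell D_1/D_1>0$ and $R=H_1/D_1>0$, this gives

$$(\partial_\ell+P)\,\rho_y=R\,(-\rho_\ell),\qquad(\partial_y+R)(-\rho_\ell)=P\,\rho_y. \tag{7}$$

On the soft edge of $D_2$ the ratio vanishes, so $\rho_\ell=0$. On $\ell=0$ it is a constant times $\int_{\lambda_2}^Yq\big/\int_{\lambda_1}^Yq$, so $\rho_y>0$. In integral form, (7) is again a Volterra system with positive kernels, and (6) follows.

In particular $\rho_\xi=\rho_\ell-\rho_y<0$. If $\xi_1^*>0$ lies inside the support of $D_2$, then $\partial_\xi D_2=\rho_\xi D_1<0$ there, and Statement I gives $\xi_2^*<\xi_1^*$. If it lies beyond the support, the inequality is immediate. If $\xi_1^*=0$, both spectra decrease.

For a given coupling, a measured $\xi^*>0$ thus determines at most one $Q_0$, and the curves $\xi^*(\sqrt s)$ of two hadrons cannot cross. The ratio of the hadron with the larger cutoff to the other obeys three rules:

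- It rises with momentum at fixed $\sqrt s$.
- It rises with $\sqrt s$ at fixed $x_p$.
- It falls with $\sqrt s$ at fixed momentum.

Equation (7) also bounds the violation of additivity without LPHD. Take two smooth single-peaked spectra, with $D_1$, $H_1$ and $\partial_\ell D_1$ positive. A translated spectrum is again a solution, so (7) applies to $\rho=D_2(\xi-d)/D_1(\xi)$. Suppose that at one energy (6) holds for $d=d_-$, and both its inequalities are reversed for $d=d_+$. These signs persist, so at all higher energies

$$d_-<\xi_1^*-\xi_2^*<d_+ .$$

## 5 Dependence of $\xi^*$ on $\sqrt s$

Assume now, with $A,B>0$, that

$$q=\frac AY+O(Y^{-3/2}),\quad\beta=\frac BY+O(Y^{-3/2}),\quad q',\beta'=O(Y^{-2}),\quad q''=O(Y^{-3}).$$

A hadron $h$ is specified either by a truncated cascade, or by any smooth, compactly supported, non-negative pair $(D,H)\ne0$ at some scale $Y_{\rm in}$. The second case allows arbitrary hadronisation, including mixtures of parent resonances. Let $\xi_h^*$ be the global maximum and $\kappa_n^h(Y)$ the cumulants of $\xi$.

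**Statement III.** *The differences $\kappa_n^h-\kappa_n^{h'}$ tend to constants $\Delta k_n=k_n^h-k_n^{h'}$, and*

$$\boxed{\;\xi_h^*-\xi_{h'}^*=F_h-F_{h'}-\frac{3\sqrt A\,(G_h-G_{h'})}{Y^{3/2}}+O(Y^{-2})\;} \tag{8}$$

*where*

$$F_h=k_1^h,\qquad G_h=k_3^h+\frac{3B}{4A}\,k_2^h .$$

No hadron dependent term of order $Y^{-1/2}$ or $Y^{-1}$ occurs. The proof has four steps.

**Small moments.** Let $M=\int e^{-\omega\xi}D\,d\xi$, let $M_H$ be the same transform of $H$, and put $N=M|_{\omega=0}$. The ratio $r=M_H/(\sqrt q\,M)$ obeys

$$r'=\sqrt q\,(1-r^2)+(\eta-\omega)r,\qquad\eta=\beta-\frac{q'}{2q}=O(1/Y). \tag{9}$$

At $\omega=0$ the ratio is positive and tends to 1, because $\eta/\sqrt q\to0$. On the circle $|r-1|=\frac14$, and for $|\eta-\omega|\le\sqrt q/4$,

$$|r-1|'\le\sqrt q\,\big(-\tfrac12+\tfrac1{16}+\tfrac5{16}\big)<0 .$$

Now use continuity in $\omega$ at one large fixed energy, together with the monotonicity of $q$. For large $Y$ it follows that $M\ne0$ and $|r-1|\le\frac14$ on the whole disc $|\omega|\le\sqrt{q(Y)}/8$.

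For two hadrons,

$$(r_h-r_{h'})'=-\big[\sqrt q\,(r_h+r_{h'})-\eta+\omega\big](r_h-r_{h'}),$$

and the real part of the bracket exceeds $\sqrt q$. Hence $\partial_Y\log(M_h/M_{h'})=O(e^{-\sqrt{AY}})$ on the disc. Cauchy's estimates give, on the disc of half the radius and uniformly in $Y$,

$$\log\frac{M_h/N_h}{M_{h'}/N_{h'}}=\sum_{n=1}^4\Delta k_n\frac{(-\omega)^n}{n!}+O(|\omega|^5)+O(e^{-c\sqrt Y}). \tag{10}$$

For a single hadron, put $w=\omega/\sqrt q$ and $s=\sqrt{1+w^2/4}$. Then

$$\partial_Y\log M=\sqrt q\Big(s-\frac w2\Big)-\frac\beta2\Big(1+\frac w{2s}\Big)-\frac{q'}{4qs^2}+O(Y^{-3/2}). \tag{11}$$

This is the usual MLLA anomalous dimension. The error is uniform on the disc: the corresponding approximate $r$ leaves a residual $O(Y^{-3/2})$ in (9), and deviations are damped at a rate of at least $\sqrt q$.

Integrating the Taylor expansion of (11) gives

$$\sigma^2\equiv\kappa_2=\frac{Y^{3/2}}{6\sqrt A}\big[1+O(Y^{-1/2})\big],\qquad\frac{\kappa_3}{\kappa_2}=-\frac{3B}{4A}+O(Y^{-1/2}). \tag{12}$$

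Beyond third order, the even part of $\log M$ is $O(Y^{5/2}\omega^4)$. The odd part is only $O(Y^{5/2}\omega^5)$, because $s$ is even in $w$.

**Large moments.** For $\omega=ik$ with $k$ real, put $U=e^{ikY/2}M$ and $V=e^{ikY/2}(M_H+ikM/2)$. Equation (2) becomes

$$U'=V-\beta U,\qquad V'=\big(q-\tfrac14k^2-\tfrac i2k\beta\big)U .$$

Let $E^2=\mu^2|U|^2+|V|^2$, where $\mu=\max(\sqrt q,|k|/2)$ is non-increasing. Then

$$\frac{E'}E\le\frac{\mu^2+q-k^2/4}{2\mu}+\frac\beta2\le\sqrt q-\min\Big(\frac{k^2}{8\sqrt q},\frac{\sqrt q}2\Big)+\frac\beta2 .$$

By (11), $N$ equals $\exp\int\sqrt q$ up to a power of $Y$. So $|M(ik)|/N$ is bounded by a power of $Y$, times a rapidly decreasing function of $k$ from the smooth input, times

$$\exp\big[-c\min(k^2Y^{3/2},Y^{1/2})\big].$$

The region $|k|\sigma>Y^{1/20}$ therefore contributes less than any power of $1/Y$ to $D/N$ and its derivatives.

A truncated cascade is first convolved with a smooth positive bump of width $Y^{-10}$. This costs only a power of $Y$ in the bound. By Statement I, it moves the maximum by at most $Y^{-10}$.

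**The central region.** For $f=D/N$ and $\xi=\kappa_1+\sigma z$, Fourier inversion now gives

$$\sigma^{j+1}f^{(j)}=\int\frac{dv}{2\pi}(iv)^j\exp\Big[ivz-\frac{v^2}2+\frac{i\kappa_3v^3}{6\sigma^3}+O(Y^{-1/2}v^4)+iO(Y^{-5/4}v^5)\Big].$$

The integral runs over $|v|\le Y^{1/20}$. The first error term is real and even in $v$, and the second is imaginary and odd.

The rescaled spectrum and its derivatives thus converge uniformly to those of a gaussian. The global maximum is consequently unique and lies at $z=o(1)$. Since $\kappa_3/\sigma^3=O(Y^{-3/4})$, expanding the phase for $j=1$ locates it at

$$\xi^*=\kappa_1-\frac{\kappa_3}{2\kappa_2}+O(Y^{-1/2}). \tag{13}$$

At this point, with relative errors $O(Y^{-1/2})$,

$$\frac{f''}f=-\frac1{\sigma^2},\qquad\frac{f'''}f=\frac{\kappa_3}{\sigma^6},\qquad\frac{f''''}f=\frac3{\sigma^4}. \tag{14}$$

Within a distance $O(1)$ of it, $f^{(5)}/f=O(\sigma^{-6})$.

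**Comparison of two hadrons.** Let $f$ refer to $h'$. Multiplication by $\omega$ acts as $\partial_\xi$, so near the maximum equation (10) gives

$$\partial_\xi f_h(\xi+\Delta k_1)=f'+\frac{\Delta k_2}2f'''-\frac{\Delta k_3}6f''''+O(\sigma^{-6}f).$$

The zero of this expression is displaced by $O(\sigma^{-2})$ from that of $f'$. Linearising,

$$\xi_h^*-\xi_{h'}^*=\Delta k_1-\frac{\Delta k_2}2\frac{f'''}{f''}+\frac{\Delta k_3}6\frac{f''''}{f''}+O(Y^{-3}). \tag{15}$$

Substituting (12) and (14) proves (8).

Equation (15) is more accurate than (8), and its coefficients are local properties of one measured spectrum. Averaged between $Y$ and $2Y$, the slopes of any two hadrons differ by $O(\alpha_s^{5/2})$. The dependence of a spectrum on its parent particles, raised in [1] as a difficulty for LPHD, only changes the constants $k_n$.

## 6 Dependence of $\xi^*$ on the hadron type

For the one-loop coupling the constants can be given in closed form. If $J'=\beta J-qL$ and $L'=\omega L-J$, then $JM+LM_H$ does not depend on $Y$. Define

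$$u=AY,\quad\epsilon=\omega/A,\quad\theta=u\frac d{du},\quad\nu=\frac{B+1}2,\quad J=e^{\epsilon u/2}\hat J .$$

Then $L=(B-\theta)J/A$, and

$$\theta(\theta-B)\hat J=\big[(1-\nu\epsilon)u+\tfrac14\epsilon^2u^2\big]\hat J . \tag{16}$$

At $\epsilon=0$ the decaying solution is $J_0=2u^{B/2}K_B(2\sqrt u)/\Gamma(B)$. Introduce

$$m=-\theta\log J_0=\sqrt u\,\frac{K_{B-1}(2\sqrt u)}{K_B(2\sqrt u)},\qquad T=-\frac u3(m+\nu)+\frac23\nu(\nu-1)m .$$

The Bessel equation gives $\theta m=m^2+Bm-u$, and from this one finds $\theta^2T-(2m+B)\theta T=u^2$. With $\tilde u=(1-\nu\epsilon)u$, equation (16) is therefore solved through order $\epsilon^3$ by

$$\log J=\frac{\epsilon u}2+\log J_0(\tilde u)+\Big(\frac{\epsilon^2}4+\frac{\nu\epsilon^3}2\Big)T(\tilde u).$$

The Taylor coefficients of $L/J$ grow at most as powers of $Y$. By section 5, those of $M_H/M$ are the same for all hadrons up to exponentially small terms. The conservation of $JM+LM_H$ then gives, for $n\le3$,

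$$k_n^h=(-\partial_\omega)^n\log\big[JM+LM_H\big]_{Y_{\rm in}}\Big|_{\omega=0}.$$

For a truncated cascade the bracket is just $J(\lambda)$. With $u=A\lambda$,

$$F(\lambda)=-\frac\lambda2-\frac{\nu m}A, \tag{17}$$

$$A^2k_2=\nu^2(1-\theta)m+\frac T2,\qquad A^3k_3=-\nu^3(\theta-1)(\theta-2)m+\frac{3\nu}2(\theta-2)T. \tag{18}$$

These constants are implicit in the finite energy moments of [3]. Here they fix the coefficient $G$ of equation (8).

All three constants vanish as $\lambda\to0$. In that limit the mean is known [3,6]:

$$\kappa_1=\frac Y2+\frac B2\sqrt{\frac YA}\,\frac{I_{B+2}(2\sqrt{AY})}{I_{B+1}(2\sqrt{AY})}=\frac Y2+\sqrt{CY}-C-\frac{3B}{8A}+O(Y^{-1/2}).$$

Together with (12) and (13), this shows that (17) is the function $F$ of equation (1).

The table gives values evaluated by hand, for $A=4/3$ and with $B$ rounded to $5/4$.

| $2\sqrt u$ | $\lambda$ | $m$ | $F$ | polynomial of [1] | $G$ |
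|---|---|---|---|---|---|
| 1.0 | 0.19 | 0.2946 | −0.34 | −0.27 | 0.013 |
| 1.7 | 0.54 | 0.5988 | −0.78 | −0.73 | 0.054 |
| 2.0 | 0.75 | 0.7361 | −1.00 | −0.98 | 0.086 |
| 2.7 | 1.37 | 1.0646 | −1.58 | −1.61 | 0.208 |
| 3.0 | 1.69 | 1.2078 | −1.86 | −1.87 | 0.283 |

The central fit of [1] has $\Lambda=52$ MeV, $F_\pi=-0.75$ and $F_K=-1.57$. These are close to the second and fourth rows, so $G_K-G_\pi\approx0.15$. Between $\sqrt s=9.98$ and $91.2$ GeV, $Y$ grows from 4.56 to 6.78.

Equation (8) then predicts that $\xi_\pi^*-\xi_K^*$ **decreases by about 0.02**. The slopes fitted in [1] imply that it **increases by $0.36\pm0.06$**. The leading correction to additivity thus has the wrong sign, and is an order of magnitude too small, to explain the kaon data. This comparison is only indicative, since the $O(Y^{-2})$ term has not been bounded numerically at these energies.

Statement II offers a test that needs no expansion. At 10.54 GeV, BaBar finds $\xi_K^*-\xi_p^*=0.018\pm0.014$, including protons from hyperon decays [4]. At the $Z^0$, the OPAL values in [1] give $-0.22\pm0.11$. The present errors do not establish a change of sign. If one were established, it would exclude a description by equation (2) with one cutoff per hadron, for every admissible coupling.

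## 7 Summary

For the MLLA equation with any non-increasing coupling, a truncated cascade has a unique maximum at every energy. The maximum leaves $\xi=0$ at the threshold (5), and maxima with different cutoffs keep their order. For arbitrary hadronisation, the additive form fitted in [1] holds through order $1/Y$. Equation (8) gives its first violation, with the closed forms (17) and (18) for truncated cascades. Uniqueness and equation (8) also hold for the NMLLA equation.

These results are proved for the evolution equations named, and not for full QCD. Kinematic mass corrections and the flavour of the primary quarks are not included. The hadron independent higher order terms have not been improved, and no new value of $\alpha_s$ is claimed. The comparison with data suggests that the kaon slope must be explained by effects outside the truncated cascade, such as the changing mixture of primary flavours mentioned in [1,4].
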